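\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\ADO}{\operatorname{ADO}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\br}{\mathsf{c}}
\newcommand{\bc}{\bar c}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}(2|2n)}
\newcommand{\hF}{\hat F}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{lem}[prop]{\bf Lemma}
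\newtheorem{defi}[prop]{\bf Definition}
\newtheorem{rk}[prop]{Remark}

\begin{document}
\title[Multivariable invariants, Thurston norm and roots of unity]
{Multivariable link invariants of type I: the Thurston norm and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Patureau-Mirand attached to each Lie superalgebra $\g$ of type I a
family of link polynomials with one variable for each component. We show that
their Newton polytopes lie in $N$ times the dual Thurston ball of the link,
where $N$ is the number of odd positive roots. The factor $N$ is optimal for
every $\g$ and every coloring. We also show that at a root of unity the
$\gl(m|n)$ polynomials are periodic in $m$, up to a power of the Conway
potential function. This proves the De Wit--Ishii--Links conjecture on
$LG^{m,n}$ for all $m$ and $n$. Finally, we prove the conjecture of Geer and
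Patureau-Mirand that the $\sll(\ell-1|1)$ polynomials specialize to the
Akutsu--Deguchi--Ohtsuki invariants.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\g$ denotes one of the type I Lie superalgebras $\sll(m|n)$, with
$m\neq n$, or $\osp$. We write $r$ for its rank and $N$ for the number of its
odd positive roots, so that $N=mn$ or $N=2n$.

Typical $\g$-modules come in complex one-parameter families, indexed by
$c\in\NN^{r-1}$. Let $L\subset S^3$ be an oriented link with $k$ ordered
components, and choose families $\bc=(c_1,\dots,c_k)$ for them. The main
theorems of Geer and Patureau-Mirand \cite{GP} produce from these data an
invariant $M_\g(L;\bc)$, and state that for $k\ge2$ it is a Laurent polynomial
in $q,q_1,\dots,q_k$. They do not say which monomials can occur in it, or what
it becomes when $q$ is a root of unity. These two questions are the subject of
this paper. The following was known.

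\begin{itemize}
\item \emph{Degree bounds.} Kohli and Tahar \cite{KT} bounded the degree of
the Links--Gould polynomial by the genus, and \cite{GHKKW} extended this to
all typical $\sll(2|1)$-modules. L\'opez Neumann and van der Veen \cite{LV}
proved genus bounds for quantum groups at roots of unity. The closest result
to ours is due to Garoufalidis and L\'opez Neumann \cite{GL}. For every $\g$
of type I, and links whose components all carry the same module, they bound
the degree in terms of a Seifert surface. This concerns the single cohomology
class that takes the value $1$ on every meridian. For the multivariable
Alexander polynomial, McMullen \cite{McM} has a bound in every class.

\item \emph{The value at $q=1$.} For knots it is the $N$th power of the
Alexander polynomial \cite{GL}. The multivariable statement was proved for
$\sll(2|1)$ by Garoufalidis and Yu \cite{GY}.

\item \emph{Roots of unity.} De Wit, Ishii and Links
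\cite[Conjecture 5.1]{DIL} conjectured that the Links--Gould invariant of
$\gl(m|n)$ satisfies
\begin{equation}\label{E:DIL}
 LG^{m,n}_L(\tau,e^{\pi\sqrt{-1}/m})=\Delta_L(\tau^{2m})^n ,
\end{equation}
where $\Delta_L$ is the Alexander--Conway polynomial. They proved the case
$n=1$, whose multivariable form is in \cite{GP3}. Kohli and Patureau-Mirand
\cite{KP} proved the case $m=1$. A second conjecture, announced in \cite{GP}
and made in \cite{GP3}, is that the polynomials of $\sll(m|1)$ specialize to
the invariants $\ADO_\ell$ of \cite{ADO}. Beyond the Alexander polynomial, it
was known for $\ell=3$ and equal colors: for closed $5$-braids by Takenov
\cite{Ta}, and for all links by \cite{GHKKST}.
\end{itemize}

We now give our results. Let $E$ be the exterior of $L$, and let
$\|\cdot\|$ be the Thurston norm on $H^1(E;\RR)$ \cite{Th}. The meridians
identify $H_1(E;\ZZ)$ with $\ZZ^k$. So the exponent $e=(e_1,\dots,e_k)$ of a
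monomial in $q_1,\dots,q_k$ is a homology class.

\begin{theo}\label{T:norm}
Let $k\ge2$ and let $\bc$ be any coloring. If $q_1^{e_1}\cdots q_k^{e_k}$ has
a non-zero coefficient in $M_\g(L;\bc)$, then
$$|\phi(e)|\le N\,\|\phi\|\qquad\text{for all }\phi\in H^1(E;\RR).$$
\end{theo}

Let $\nabla_L(q_1,\dots,q_k)$ be the Conway potential function. It equals
$1/(q_1-q_1^{-1})$ for the unknot and $1$ for the positive Hopf link. Let
$D_c$ be the dimension of the simple $\g_{\bar0}$-module labeled by $c$.

\begin{theo}\label{T:one}
For all $k\ge 1$ and all $\bc$,
$$M_\g(L;\bc)|_{q=1}=D_{c_1}\cdots D_{c_k}\,\nabla_L(q_1,\dots,q_k)^N.$$
\end{theo}

Write $B^*\subset H_1(E;\RR)$ for the dual unit ball of the Thurston norm, and
$\Newt$ for the Newton polytope in $q_1,\dots,q_k$. For $k\ge2$ the two
theorems give
\begin{equation}\label{E:sandwich}
 N\cdot\Newt(\nabla_L)\subset\Newt\big(M_\g(L;\bc)\big)\subset N\cdot B^*.
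\end{equation}
The outer terms agree when $L$ has a connected alternating diagram \cite{OS},
and they have the same support function on fibered classes \cite{McM}. Hence
Theorem \ref{T:norm} is optimal for each $\g$ and each $\bc$.

For the next two results every $c_i$ is $0$. To include the case $m=n$ we use
the reduced invariant $G_{m|n}(L)\in\ZZ[q^{\pm1},q_1^{\pm1},\dots,q_k^{\pm1}]$
of $\gl(m|n)$, obtained by opening the first component (Definition
\ref{D:G}). For $m\ne n$ it is $M_{\sll(m|n)}(L;0)$ divided by the modified
dimension of that component. Setting all $q_i=\tau$ gives $LG^{m,n}$. We put
$G_{0|n}=1$.

\begin{theo}\label{T:period}
Let $\ell,n\ge1$ and $m\ge0$. If $q^2$ is a primitive $\ell$th root of unity,
then
$$G_{m+\ell|n}(L)=G_{m|n}(L)\,
\Big((q_1^\ell-q_1^{-\ell})\,\nabla_L(q_1^\ell,\dots,q_k^\ell)\Big)^n .$$
In particular, \eqref{E:DIL} holds for all $m,n\geq1$ and all links.
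\end{theo}

\begin{theo}\label{T:ADO}
Let $\ell\ge3$ and $\zeta=e^{\pi\sqrt{-1}/\ell}$. Color the components of $L$
by the $\ell$-dimensional modules of quantum $\sll(2)$ at $\zeta$ with highest
weights $w_1,\dots,w_k$. With the normalization \eqref{E:ADOdef},
$$\ADO_\ell(L;w_1,\dots,w_k)=
M_{\sll(\ell-1|1)}(L;0)\big|_{q=\zeta^{-1},\ q_i=\zeta^{w_i}} .$$
\end{theo}

By Theorems \ref{T:norm} and \ref{T:ADO}, the Newton polytope of $\ADO_\ell$
lies in $(\ell-1)B^*$ when $k\geq 2$.

We do not prove that, for a non-split link, the polytopes in
\eqref{E:sandwich} fill $N\cdot B^*$ as $\bc$ varies. The corresponding
question for knots is asked in \cite{GL} and is not settled here. We also do
not treat roots of unity for $\osp$ or for non-zero $\bc$.

Theorem \ref{T:norm} is proved in Section \ref{S:norm}. We adapt the Seifert
surface bound of \cite{GL} to unequal colors and apply it to a cable with
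large framing. Large cables are used for a similar purpose in \cite{OS}. In
Section \ref{S:braid} we express $M_\g$ through a braided Hopf algebra $H$.
The $R$-matrices that appear are of the kind studied by Garoufalidis and
Kashaev \cite{GK}. Theorem \ref{T:one} follows by letting $H$ degenerate to an
exterior algebra. In Section \ref{S:roots} we discard the parts of $H$ whose
quantum trace vanishes at a root of unity, and identify what remains.
Vanishing quantum traces are also the tool of \cite{DIL}. A different
factorization at roots of unity, for colored HOMFLY-PT polynomials, is proved
in \cite{KM}.

\section{Preliminaries}\label{S:prel}

\subsection{Lie superalgebras of type I}
We use the distinguished Borel subalgebra and the invariant form
$\la\cdot,\cdot\ra$ of \cite{GP}; see the Appendix. The simple roots are
$\alpha_1,\dots,\alpha_r$, and only $\alpha_s$ is odd. Let $\rho_0$ and
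$\rho_1$ be the half sums of the even and of the odd positive roots, and let
$\rho=\rho_0-\rho_1$. Let $\omega$ be the weight that is orthogonal to the
even roots and has $\la\omega,\alpha\ra=1$ for each odd positive root
$\alpha$. Then
$$\la\omega,2\rho\ra=-N,\qquad \la\rho,\alpha_s\ra=0 .$$
We call $\la\omega,\mu\ra$ the \emph{level} of a weight $\mu$. The dominant
weights are $\lambda^c+a\omega$, where $c\in\NN^{r-1}$, $a\in\CC$, and
$\lambda^c$ has even Dynkin labels $c$ and odd label $0$. Such a weight is
typical if $a\notin\ZZ$. Everything in this section except Proposition
\ref{P:GP} is also used for $\gl(m|n)$, with $m=n$ allowed.

\subsection{The quantization and the invariant $M_\g$}
Put $q=e^{h/2}$ and $\KK=\CC((h))$. We invert $h$ in the quantum group
$U_h(\g)$ of \cite{KTol,Yam}. Let $U$ be the $\KK$-subalgebra generated by
$E_i$, $F_i$ and the elements $K_\gamma$, for $\gamma$ in the root lattice.
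Modules are finite-dimensional weight modules, and $K_\gamma$ acts on the
weight $\mu$ by $q^{\la\gamma,\mu\ra}$. Set $K_i=K_{\alpha_i}$ and
$\hF_i=F_iK_i^{-1}$. For $u=E_i$ and for $u=\hF_i$,
\begin{equation}\label{E:cop}
 \Delta(u)=u\otimes1+K_i^{-1}\otimes u,\qquad S(u)=-K_iu .
\end{equation}
The elements $E_i$ and $\hF_j$ commute up to a power of $q$ when $i\ne j$, and
\begin{equation}\label{E:EF}
 E_s\hF_s+\hF_sE_s=(1-K_s^{-2})/(q-q^{-1}).
\end{equation}
The braiding is
\begin{equation}\label{E:R}
 \br(v\otimes w)=q^{\la\wt v,\wt w\ra}\,
 P\Big(\sum_{\gamma\ge0}\check R_\gamma(v\otimes w)\Big).
\end{equation}
Here $P$ is the super flip, $\check R_0=1$, and
$\check R_\gamma\in U^+_\gamma\otimes U^-_{-\gamma}$. Let $\kappa$ be
$K_{2\rho}$ times the parity operator. Closing a strand on the right amounts
to taking $\tr(\kappa\,\cdot)$.

Let $U_0\subset U$ be generated by the $K_\gamma$ and by $E_i,F_i$ for $i\ne
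s$. Keeping only the $\gamma$ of level zero in \eqref{E:R} gives the braiding
$\br^0$ of $U_0$-modules. Let $W(\lambda)$ be the simple $U_0$-module of
highest weight $\lambda$. Let $V(\lambda)$ be the Kac module, induced from
$W(\lambda)$ with $E_s$ acting by zero. It is simple when $\lambda$ is typical
\cite{Kac,ZA,ZC}. With $\{z\}=q^z-q^{-z}$, its modified dimension is
\begin{equation}\label{E:d}
 \qd(\lambda)=\prod_{\alpha>0\text{ even}}
 \frac{\{\la\lambda+\rho,\alpha\ra\}}{\{\la\rho,\alpha\ra\}}
 \prod_{\alpha>0\text{ odd}}\frac1{\{\la\lambda+\rho,\alpha\ra\}} .
\end{equation}
If $T$ is a $(1,1)$-tangle whose open strand has a simple color, $\la T\ra$
denotes the scalar by which it acts. We use the following results of
\cite[Theorems 1 and 3]{GP}; see also \cite{GPT}.

\begin{prop}\label{P:GP}
Cut a closed colored ribbon graph along an edge with typical color
$V(\lambda)$, and call the result $T$. Then $F'=\qd(\lambda)\la T\ra$ does not
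depend on the cut. If $L$ is a framed link with linking matrix $(l_{ij})$ and
typical colors $\lambda_i=\lambda^{c_i}+a_i\omega$, then
\begin{equation}\label{E:M}
 F'(L)=q^{\sum_{i,j}l_{ij}\la\lambda_i,\lambda_j+2\rho\ra}\,
 M_\g(L;\bc)|_{q_i=q^{a_i}} .
\end{equation}
Here $M_\g(L;\bc)$ is a rational function of $q,q_1,\dots,q_k$ that does not
depend on the framing. For $k\ge2$ it is a Laurent polynomial.
\end{prop}

We write $M(L;(\lambda_i))$ for the last factor of \eqref{E:M}. Changing the
parity of a color changes $F'$ only by a sign.

\subsection{The quantum exterior algebra}
Let $Y=\ad(U_0)\hF_s\subset U$. Let $H=\bigoplus_pH_p$ be the subalgebra of
$U$ generated by $Y$, graded so that $H_1=Y$. The next lemma is a standard
consequence of Radford's theorem \cite{Ra}. We include the proof to fix
conventions.

\begin{lem}\label{L:H}
\begin{enumerate}
\item $Y$ is a simple $U_0$-module of highest weight $-\alpha_s$. The
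character of $H$ is $\prod(1+e^{-\alpha})$, over the odd positive roots.
As a module over $U_0$ and over $H$, we have $V(\lambda)=H\otimes W(\lambda)$.
\item $H$ is a Hopf algebra in the category of $U_0$-modules with braiding
$\br^0$, and $Y$ is primitive. If $V$ and $V'$ are $U$-modules, then $H$ acts
on $V\otimes V'$ through its coproduct and $\br^0_{H,V}$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra generated by $U_0$ and $\hF_s$ is a Hopf algebra that projects
onto $U_0$. By Radford's theorem it is the tensor product of its right
coinvariants with $U_0$. The coinvariants contain $H$, and $HU_0$ is the whole
algebra, so they equal $H$. The PBW theorem \cite{KTol,Yam} now gives the
character of $H$ and the description of $V(\lambda)$. By \eqref{E:cop},
$\ad(E_i)\hF_s=0$ for $i\ne s$. So $Y$ is a finite-dimensional highest weight
module, and hence is simple.

Let $a_V:Y\otimes V\to V$ be the action, which is $U_0$-linear. We claim that
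$$a_{V\otimes V'}=a_V\otimes1+(1\otimes a_{V'})(\br^0_{Y,V}\otimes1).$$
Since $\hF_s$ is a highest weight vector,
$\br^0(\hF_s\otimes v)=(-1)^{\bar v}K_s^{-1}v\otimes\hF_s$. So the two sides
agree on $\hF_s\otimes V\otimes V'$ by \eqref{E:cop}. This subspace generates
the source under $U_0$, which proves the claim.

Thus the tensor algebra $T(Y)$ acts on $V\otimes V'$ through its braided
coproduct. Apply this to the vector $1\otimes1$ of $V(0)\otimes V(0)=H\otimes
H$. It shows that the kernel of $T(Y)\to H$ is a coideal. Hence $H$ is a
connected graded bialgebra, and so a Hopf algebra.
\end{proof}

\section{Proof of Theorem \ref{T:norm}}\label{S:norm}

In this section the colors depend on one complex parameter $a$, and $x=q^a$.
The quantities we consider are rational functions of $x$ over $\KK$. Such a
function is determined by its values at infinitely many $a$. We write $\deg$
for the degree of the numerator minus that of the denominator. A
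\emph{constant} is something independent of $a$.

Suppose the colors of a framed link are $\lambda_i+p_ia\omega$, and put
$\nu_i=\sum_jl_{ij}p_j$. The exponent of $q$ in \eqref{E:M} is then
\begin{equation}\label{E:exp}
 a^2\la\omega,\omega\ra\sum_{i,j}l_{ij}p_ip_j
 +a\sum_i\nu_i\big(2\la\omega,\lambda_i\ra-N\big)+\text{constant}.
\end{equation}

For equal weights, the next lemma and proposition are due to Garoufalidis and
L\'opez Neumann \cite{GL}.

\begin{lem}\label{L:reg}
Let $\lambda$ and $\lambda'$ be dominant, and let
$X=V(\lambda+a\omega)\otimes V(\lambda'+a\omega)^*$. In the basis given by
Lemma \ref{L:H}, the weights of $X$ are constant, and each element of $U$ acts
by a matrix over $\KK[x^{-2}]$. The braiding of two such modules, and its
inverse, also have entries in $\KK[x^{-2}]$.
\end{lem}

\begin{proof}
Identify $V(\lambda+a\omega)$ with $H\otimes W(\lambda)$ as a vector space.
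All the $\hF_j$, and the $E_j$ with $j\ne s$, act by constant matrices. Each
basis vector is a constant combination of words in the $\hF_j$ applied to the
highest weight vector. Move $E_s$ through such a word using \eqref{E:EF}.
Since $K_s^{-2}$ acts as $x^{-2}$ times a constant matrix, $E_s$ has entries
in $\KK[x^{-2}]$.

View $X$ as a space of linear maps $f$. By \eqref{E:cop}, the generator
$u=E_j$ or $\hF_j$ sends $f$ to $uf\mp(K_j^{-1}fK_j)u$. Conjugation by $K_j$
is constant, because the weights of $X$ are. This proves the statement about
$U$. In \eqref{E:R} only a fixed finite set of the $\check R_\gamma$ acts
non-trivially, and their sum is unipotent. The last statement follows.
\end{proof}

\begin{prop}\label{P:seifert}
Let $L$ bound a compact oriented surface $S\subset S^3$ with no closed
components. For any dominant weights $\lambda_i$,
$$\deg M\big(L;(\lambda_i+a\omega)\big)\le-N\chi(S).$$
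\end{prop}

\begin{proof}
Give $L$ the framing induced by $S$. Then $\sum_jl_{ij}=0$ for each $i$. By
\eqref{E:exp}, it is enough to bound $\deg F'(L)$.

Draw $S$ as the blackboard thickening of a graph with no isolated vertex. Add
a vertex at every maximum, then pull the vertices up and the minima down. Now
$S$ consists of $b$ bands shaped like $\cup$ at the bottom, a braid on their
$2b$ ends, and $v$ discs at the top. We have $\chi(S)=v-b$.

Write $V_i=V(\lambda_i+a\omega)$. The two edges of a vertical piece of band
carry a module $V_i\otimes V_j^*$. By Lemma \ref{L:reg}, the braid contributes
a matrix over $\KK[x^{-2}]$.

The duality maps $\KK\to V_i\otimes V_i^*$ and $V_i^*\otimes V_i\to\KK$ are
constant. The maps $\KK\to V_i^*\otimes V_i$ and $V_i\otimes V_i^*\to\KK$
involve $\kappa^{-1}$ and $\kappa$. So they are $x^N$ and $x^{-N}$ times
constant maps, respectively. Each $\cup$ uses one map with a factor $x^N$,
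along its inner edge. Each disc uses one map with a factor $x^{-N}$, along its
top edge. All other cups and caps are constant.

Cut $L$ on the top edge of one disc, and let $T$ be the resulting
$(1,1)$-tangle. Omitting that cap from the diagram gives $\la T\ra$ times the
constant map $\KK\to V_i\otimes V_i^*$. Hence
$\la T\ra\in x^{N(b-v+1)}\KK[x^{-2}]$. Finally,
$\deg\qd(\lambda_i+a\omega)=-N$ by \eqref{E:d}.
\end{proof}

Now let $\phi\in H^1(E;\ZZ)$ take a value $p_i\ge1$ on the $i$th meridian, for
each $i$. Choose a framing of $L$, and let $L'$ be obtained by replacing the
$i$th component by $p_i$ parallel copies. The value of $\phi$ on the framed
longitude is $\nu_i=\sum_jl_{ij}p_j$. By increasing the framings we can make
all the $\nu_i$ as large as we wish.

\begin{lem}\label{L:surf}
If all $\nu_i>0$, then $L'$ bounds an oriented surface $S'$ with no closed
components such that
$$-\chi(S')\le\|\phi\|+\sum_i\nu_i(p_i-1).$$
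\end{lem}

\begin{proof}
Take a norm-minimizing surface $S\subset E$ dual to $\phi$. As usual, we may
assume that its boundary on each torus consists of coherently oriented
parallel essential curves. Closed surfaces in $E$ are trivial in
$H_2(E,\partial E)$, so we may discard closed components. Then
$-\chi(S)\le\|\phi\|$.

The exterior of $L'$ is the union of $E$ and pieces $A_i\times S^1$, where
$A_i$ is a disc with $p_i$ holes. Let $\phi'$ be the class with value $1$ on
every meridian of $L'$. It restricts to $\phi$ on $E$, and has the value
$\nu_i$ on the factor $S^1$. So on $A_i\times S^1$ it is represented by a
fibration over the circle. The fiber covers $A_i$ with degree $\nu_i$, and has
Euler characteristic $\nu_i(1-p_i)$. It meets each inner torus in one
longitude. On the outer torus its boundary is isotopic to that of $S$. Gluing
these fibers to $S$ gives $S'$.
\end{proof}

Fix dominant weights $\lambda_i$. Color one copy of the $i$th component by
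$\lambda_i+a\omega$, and the other $p_i-1$ copies by $a\omega$. Let $M(L')$ be
the resulting value of $M$.

\begin{lem}\label{L:cable}
Suppose that $M_0=M(L;(\lambda_i+p_ia\omega))$ is not zero. If all the $\nu_i$
are large enough, then
$$\deg M(L')=\deg M_0+N\sum_i\nu_i(p_i-1).$$
\end{lem}

\begin{proof}
Let $a$ be such that all the modules below are typical; this excludes only
countably many values. The module
$$V(\lambda_i+a\omega)\otimes V(a\omega)^{\otimes(p_i-1)}$$
is then a direct sum of Kac modules. Indeed, its part of top level generates a
sum of simple Kac modules. The canonical map to the module coinduced from that
part is an isomorphism on this sum. So the sum splits off, and we can repeat
the argument.

Up to parity, the summands are $V(\lambda_i-\gamma_i+p_ia\omega)$. By
comparing characters, $\gamma_i$ runs over a finite list that is independent
of $a$ and of the framing. The top level of the tensor product is a simple
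$U_0$-module. Hence $\gamma_i=0$ occurs once, and every other $\gamma_i$ has
$\la\omega,\gamma_i\ra\ge1$.

Insert these decompositions in the cables. By Proposition \ref{P:GP} we may
cut along an edge colored by a summand, and we obtain
$$F'(L')=\sum_{\gamma_1,\dots,\gamma_k}\pm
F'\big(L;(\lambda_i-\gamma_i+p_ia\omega)\big).$$
Apply \eqref{E:exp} to both sides. The terms in $a^2$ agree. The coefficient
of $a$ is $\sum_i\nu_i(2\la\omega,\lambda_i\ra-Np_i)$ on the left, and
$\sum_i\nu_i(2\la\omega,\lambda_i-\gamma_i\ra-N)$ on the right. So there are
non-zero constants $u_\gamma$ with
$$M(L')=x^{N\sum_i\nu_i(p_i-1)}\sum_{\gamma_1,\dots,\gamma_k}u_\gamma\,
x^{-2\sum_i\nu_i\la\omega,\gamma_i\ra}\,
M\big(L;(\lambda_i-\gamma_i+p_ia\omega)\big).$$
The finitely many functions $M(L;\cdot)$ in this sum do not depend on the
framing. For large $\nu_i$, the term with all $\gamma_i=0$ therefore has
strictly larger degree than the others.
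\end{proof}

\begin{proof}[Proof of Theorem \ref{T:norm}]
Let $\Omega\subset\ZZ^k$ be the set of exponents occurring in $M_\g(L;\bc)$.
We may assume it is not empty. Suppose first that $\phi$ has positive integer
coordinates $p_i$ and is injective on $\Omega$. With $\lambda_i=\lambda^{c_i}$
we have $\deg M_0=\max_\Omega\phi$. Proposition \ref{P:seifert} applied to
$L'$, together with Lemmas \ref{L:surf} and \ref{L:cable}, gives
$$\max_\Omega\phi+N\sum_i\nu_i(p_i-1)\le-N\chi(S')
\le N\|\phi\|+N\sum_i\nu_i(p_i-1).$$
So $\max_\Omega\phi\le N\|\phi\|$. By homogeneity and continuity, this holds
for every real $\phi$ with non-negative coordinates.

To reach the other orthants, reverse the $i$th component and replace its color
by the dual module. This does not change $F'$, as we see by cutting another
component. Up to parity, $V(\lambda)^*=V(2\rho_1-w_0\lambda)$, where $w_0$ is
the longest element of the Weyl group of $\g_{\bar0}$. Thus $c_i$ is replaced
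by a new label, and $a_i$ by a constant minus $a_i$.

Put $z_j=\la\omega,\lambda_j-\rho_1\ra$. Up to a term independent of
$a_1,\dots,a_k$, the exponent in \eqref{E:M} is
$\sum_{j,j'}l_{jj'}z_jz_{j'}/\la\omega,\omega\ra$. The reversal changes the
signs of $z_i$ and of the $l_{ij}$ with $j\neq i$, so it preserves this sum.
It follows that $\Omega$ is reflected in the $i$th coordinate, exactly as the
meridian basis is. Hence $\max_\Omega\phi\le N\|\phi\|$ for all $\phi$.
Applying this to $\pm\phi$ finishes the proof.
\end{proof}

\begin{rk}
The first inclusion in \eqref{E:sandwich} can be strict. Let $L$ be the
positive Hopf link with the Conway knot tied in its first component. Then
$\nabla_L=1$. On the other hand, $M_\g(L;\bc)$ is a non-zero multiple of the
reduced invariant of the knot. For the $8$-dimensional modules of $\sll(2|1)$
that invariant attains the genus bound, by the computations reported in
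\cite{GHKKW}.
\end{rk}

\section{A braid formula and the proof of Theorem \ref{T:one}}\label{S:braid}

Let $W$ and $W'$ be $U_0$-modules, and consider the $H$-modules $V=H\otimes W$
and $V'=H\otimes W'$. The action of $H$ on tensor products defines maps
\begin{align*}
 \Phi&:H\otimes W\otimes V'\to V\otimes V',&
 g\otimes w\otimes v&\mapsto g\cdot\big((1\otimes w)\otimes v\big),\\
 \Psi&:H\otimes V'\otimes W\to V'\otimes V,&
 g\otimes v\otimes w&\mapsto g\cdot\big(v\otimes(1\otimes w)\big).
\end{align*}
Up to terms that raise the degree in $V'$, we have $\Phi=\Id$ and
$\Psi=\br^0_{H,V'}\otimes1$. So both are invertible, with inverses given by
finite geometric series. Let $t^{\deg}$ act on $H_p\otimes W'$ by $t^p$, and
set
\begin{equation}\label{E:B}
 B^t=\Psi\circ\big(1_H\otimes\br^0_{W,V'}(1\otimes t^{\deg})\big)\circ\Phi^{-1}.
\end{equation}
This is the only $H$-linear map $V\otimes V'\to V'\otimes V$ that restricts to
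$\br^0(1\otimes t^{\deg})$ on $W\otimes V'$.

Present $L$ as the closure of a braid word $\beta$ on $b$ strands, with the
blackboard framing. Suppose that the first strand belongs to the first
component, and that the $i$th component has $b_i$ strands. Put
$$x_\beta=q_1\prod_iq_i^{\,\sum_jl_{ij}-b_i}.$$
Give the $i$th component the module $H\otimes W(\lambda^{c_i})$ and a variable
$t_i$. Assign $B^{t_i}$ to a positive crossing whose upper strand is in the
$i$th component, and the inverse map to the inverse crossing. Take the partial
trace of the product, with $\kappa$, over the strands $2,\dots,b$. Let
$Z(\beta;t_1,\dots,t_k)$ be the diagonal entry of the result at the highest
weight vector. It is a Laurent polynomial in the $t_i$.

\begin{prop}\label{P:braid}
Let $T$ be the partial closure of $\beta$, with typical colors
$\lambda_i=\lambda^{c_i}+a_i\omega$. Put $q_i=q^{a_i}$. Then
$$q^{-\sum l_{ij}\la\lambda_i,\lambda_j+2\rho\ra}\la T\ra=
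q^{-\sum l_{ij}\la\lambda^{c_i},\lambda^{c_j}+2\rho\ra}\,
x_\beta^N\,Z(\beta;q_1^{-2},\dots,q_k^{-2}).$$
\end{prop}

\begin{proof}
The braiding $\br$ of $V(\lambda_i)\otimes V(\lambda_j)$ is $H$-linear. On
$W(\lambda_i)\otimes V(\lambda_j)$ it equals $\br^0$, because the
$\check R_\gamma$ of positive level act there by zero.

We have $V(\lambda_i)=H\otimes W(\lambda^{c_i})\otimes I_i$, where $I_i$ is
the line of weight $a_i\omega$. Use $\br^0$ to move all these lines to the
right of the tensor product. For two strands, this identifies a weight vector
$v\otimes v'$ without the lines with $q^{a_i\la\omega,\wt v'\ra}v\otimes v'$
with the lines. The identification is $H$-linear, by naturality of $\br^0$. It
is also diagonal, so it does not affect $\la T\ra$.

In the new coordinates, $\br$ acts on $w\otimes v'$, with $w\in
W(\lambda^{c_i})$, as
$$q^{a_ia_j\la\omega,\omega\ra+2a_i\la\omega,\wt v'\ra}\,\br^0(w\otimes v').$$
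Since $\la\omega,\wt v'\ra=\la\omega,\lambda^{c_j}\ra-\deg v'$, it follows
that
$$\br=q^{a_ia_j\la\omega,\omega\ra+2a_i\la\omega,\lambda^{c_j}\ra}B^{t_i},
\qquad t_i=q_i^{-2}.$$
The signed number of crossings of component $i$ over component $j$ is
$l_{ij}=l_{ji}$. So the product of all these scalars is $q$ to the power
$\sum l_{ij}(\la\lambda_i,\lambda_j\ra-\la\lambda^{c_i},\lambda^{c_j}\ra)$.
Finally, $\kappa$ acts on $I_i$ by $q_i^{-N}$, once for each closed strand,
and $\la\lambda_i-\lambda^{c_i},2\rho\ra=-Na_i$. Collecting the factors gives
the formula.
\end{proof}

When all $c_i=0$, the modules $W(\lambda^{c_i})$ are trivial. Then $Z$ depends
only on the grading, product, coproduct and braiding of $H$, and on the
automorphism $\kappa$ of $H$. So $Z$ is defined for every finite-dimensional
connected graded braided Hopf algebra with such an automorphism. We then write
it $Z_H$. Let $H_{m|n}$ be the algebra $H$ of $\gl(m|n)$, which is also that
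of $\sll(m|n)$ when $m\ne n$.

\begin{defi}\label{D:G}
Let $G_{m|n}(L)$ be the left side of Proposition \ref{P:braid} for $\gl(m|n)$
and $\lambda_i=a_i\omega$. Thus
$$G_{m|n}(L)=x_\beta^{mn}\,Z_{H_{m|n}}(\beta;q_1^{-2},\dots,q_k^{-2}).$$
\end{defi}

This is an invariant of $L$ with its first component distinguished. By Lemma
\ref{L:PBW} below, its coefficients lie in $\ZZ[q^{\pm1}]$. For $m\ne n$ we
have $M_{\sll(m|n)}(L;0)=\qd(a_1\omega)\,G_{m|n}(L)$. With all $q_i=\tau$ it is
the invariant $LG^{m,n}$ of \cite{DIL}, up to the convention
$q\leftrightarrow q^{-1}$.

The algebra $\Lambda=H_{1|1}$ has one generator $y$, with $y^2=0$,
$\br^0(y\otimes y)=-y\otimes y$ and $\kappa y=-y$. Here $B^t$ is the exterior
algebra of the Burau matrix. It is well known \cite{Mu93,Vi} that $\gl(1|1)$
yields the Conway potential function:
\begin{equation}\label{E:conway}
 x_\beta\,Z_\Lambda(\beta;q_1^{-2},\dots,q_k^{-2})
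 =(q_1-q_1^{-1})\nabla_L(q_1,\dots,q_k).
\end{equation}

\begin{lem}\label{L:prod}
Let $H'$ and $H''$ be weight-graded braided Hopf subalgebras of $H$, stable
under $\kappa$, such that the product $H'\otimes H''\to H$ is bijective.
Suppose that for weight vectors $u\in H'$ and $v\in H''$,
$$vu=\varepsilon\,uv,\qquad\br^0(u\otimes v)=\varepsilon\,v\otimes u,\qquad
\br^0(v\otimes u)=\varepsilon\,u\otimes v,$$
where $\varepsilon=\varepsilon(u,v)=\pm1$ is a bicharacter of the weights.
Then $Z_H=Z_{H'}Z_{H''}$.
\end{lem}

\begin{proof}
Identify $H^{\otimes b}$ with $H'^{\otimes b}\otimes H''^{\otimes b}$ by
$$u_1v_1\otimes\dots\otimes u_bv_b\mapsto
\prod_{i<j}\varepsilon(u_j,v_i)\,(u_1\otimes\dots\otimes u_b)\otimes
(v_1\otimes\dots\otimes v_b).$$
The product, coproduct and braiding of adjacent factors become the tensor
products of the corresponding maps for $H'$ and $H''$. By \eqref{E:B}, so does
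$B^t$. The identification is diagonal, so the traces multiply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Choose $U_h(\g_{\bar0})$-stable $\CC[[h]]$-lattices in $Y$ and in each
$W(\lambda^{c_i})$. The lattice in $Y$ generates a lattice in $H$, of rank
$2^N$, which is stable under all the structure maps. Thus $Z$ has coefficients
in $\CC[[h]]$, and we can set $h=0$ while keeping the $t_i$ as variables.

At $h=0$, the braiding $\br^0$ is the super flip and $\kappa$ is the parity
operator. The algebra $H$ becomes a finite-dimensional Hopf superalgebra over
$\CC$, generated by $N$ odd primitive elements. Their supercommutators are
even and primitive. They vanish, since a non-zero even primitive element would
have linearly independent powers. By dimension, $H$ becomes
$\Lambda^{\otimes N}$.

The map $B^t$ is now the corresponding map for $H$ alone, tensored with the
flip of $W$ and $W'$. The flips contribute $D_{c_i}$ for each closed
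component. So Lemma \ref{L:prod} gives
$$Z|_{h=0}=D_{c_2}\cdots D_{c_k}\,Z_\Lambda^N.$$
Proposition \ref{P:braid} holds for all typical $a_i$. It therefore gives an
identity of rational functions in independent variables $q_i$, in which we may
set $q=1$. By \eqref{E:d} and Weyl's dimension formula, $\qd(\lambda_1)$
becomes $D_{c_1}(q_1-q_1^{-1})^{-N}$. Now apply \eqref{E:conway}.
\end{proof}

\section{Roots of unity}\label{S:roots}

We use the generators $\xi_{ij}$ of $H_{m|n}$, of weight $\delta_j-\epsilon_i$,
described in the Appendix. Their relations are \eqref{E:rel}.

\begin{lem}\label{L:PBW}
Fix any order on the $\xi_{ij}$. The ordered square-free monomials form a
basis of the $\ZZ[q^{\pm1}]$-algebra generated by the $\xi_{ij}$. This lattice
is stable under the coproduct, the braiding and its inverse, $\kappa$, and the
generators of $U_0$.
\end{lem}

\begin{proof}
By \eqref{E:rel}, two distinct generators commute up to a unit, modulo a term
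with a larger value of $\sum(\text{row})\cdot(\text{column})$. This sum is
bounded in each degree, so the ordered square-free monomials span. There are
$2^{mn}=\dim H_{m|n}$ of them, so they are independent. The stability holds
for the tensor algebra on the $\xi_{ij}$, and passes to its image.
\end{proof}

We can therefore specialize $H_{m|n}$ at any non-zero complex number. For the
rest of this section, $q$ is a complex number such that $q^2$ has order
$\ell$. Note that $q^\ell=\pm1$.

\subsection{Proof of Theorem \ref{T:period}}
Let $H=H_{m+\ell|n}$. Let $H'$ be the subalgebra generated by the $\xi_{ij}$
with $i>\ell$. By \eqref{E:kappa}--\eqref{E:rel}, it is a braided Hopf
subalgebra isomorphic to $H_{m|n}$, with the same $\kappa$. Put
$$\eta_j=\xi_{1j}\xi_{2j}\cdots\xi_{\ell j},\qquad
\wt\eta_j=\ell\delta_j-\epsilon_1-\dots-\epsilon_\ell .$$
Order the generators as follows: first those of $H'$, then the remaining ones
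column by column. Let $\bar H$ be the span of the basis monomials of the form
$h'\eta_{j_1}\cdots\eta_{j_p}$, with $h'\in H'$. The other basis monomials
span a complement. For a linear map $f:H^{\otimes p}\to H^{\otimes p'}$, let
$\bar f$ be its block from $\bar H^{\otimes p}$ to $\bar H^{\otimes p'}$.

\begin{lem}\label{L:reduce}
The blocks of the structure maps make $\bar H$ a braided Hopf algebra, and
$Z_H=Z_{\bar H}$.
\end{lem}

\begin{proof}
If $\ell=1$ then $\bar H=H$, so let $\ell\ge2$. Let $\uu$ be the quantum
$\sll(\ell)$ generated by $E_i,F_i,K_i^{\pm1}$ for $i<\ell$. Let $K$ be the
element $K_\gamma$, where $\gamma$ is the sum of its positive roots. Call a
$\uu$-module \emph{negligible} if $\tr(Kf)=0$ for all its endomorphisms $f$.
Direct sums of negligible modules are negligible. So is $V\otimes V'$ when $V$
is negligible, because the partial quantum trace of an endomorphism of
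$V\otimes V'$ is an endomorphism of $V$.

Let $\Lambda^p$ be the degree $p$ part of the algebra generated by
$\xi_{1j},\dots,\xi_{\ell j}$. As a $\uu$-module it does not depend on $j$. It
is trivial for $p=0$ and $p=\ell$. For $0<p<\ell$ it is minuscule, hence
simple, and
$$\tr(K|\Lambda^p)=\begin{bmatrix}\ell\\p\end{bmatrix}_q=0.$$
So it is negligible. The braiding gives isomorphisms
$\Lambda^p\otimes\Lambda^{p'}\cong\Lambda^{p'}\otimes\Lambda^p$. Hence any
tensor product of these modules with a factor $\Lambda^p$, $0<p<\ell$, is
negligible.

The algebra $\uu$ acts trivially on $H'$. By Lemma \ref{L:PBW}, the
$\uu$-module $H$ is the direct sum of the modules
$H'\otimes\Lambda^{p_1}\otimes\dots\otimes\Lambda^{p_n}$. Thus
$\bar H^{\otimes p}$ is a trivial $\uu$-module, and its complement in
$H^{\otimes p}$ is negligible. A map between trivial modules that factors
through a negligible module is zero. Otherwise that module would have a
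trivial summand of dimension one, whose projector has quantum trace $1$.
Therefore, for $\uu$-linear maps $f$ and $g$,
$$\overline{fg}=\bar f\bar g,\qquad\overline{f\otimes g}=\bar f\otimes\bar g,
\qquad\tr(Kf)=\tr\bar f .$$
All structure maps of $H$ are $\uu$-linear. So $\bar H$ is a braided Hopf
algebra, and its map $B^t$ is the block of that of $H$.

Finally, $\kappa=K\kappa'$, where $\kappa'$ commutes with $\uu$ and equals
$\kappa$ on $\bar H$. By definition $Z_H=\tr(\kappa f)$, where $f$ is a
$\uu$-linear endomorphism of $H^{\otimes(b-1)}$. Applying the trace identity
to $\kappa'f$ gives $Z_H=Z_{\bar H}$.
\end{proof}

\begin{lem}\label{L:barH}
In $\bar H$, each $\eta_j$ generates a copy of $\Lambda$ with its generator in
degree $\ell$. These $n$ copies and $H'$ form a tensor product as in Lemma
\ref{L:prod}.
\end{lem}

\begin{proof}
By \eqref{E:kappa}, and since $q^{2\ell}=1$,
$$\kappa\eta_j=(-1)^\ell\prod_{i=1}^\ell q^{-2(m+\ell+1-i-j)}\,\eta_j
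=(-1)^\ell q^{-\ell(\ell-1)}\eta_j=-\eta_j .$$
If $\ell=1$, then $q-q^{-1}=0$. The braiding is then diagonal with symmetric
signs, and the remaining claims can be read from \eqref{E:cXX} and
\eqref{E:rel}.

Let $\ell\ge2$. By their weights, the $\eta_j$ are primitive in $\bar H$ and
have square zero. By \eqref{E:R}, the braiding multiplies
$\eta_j\otimes\eta_j$ by $(-1)^\ell q^{\ell-\ell^2}=-1$. So $\eta_j$ generates
a copy of $\Lambda$.

Let $u,v$ be two distinct elements among the $\eta_j$ and the generators of
$H'$, at least one of them being some $\eta_j$. Then $\la\wt u,\wt v\ra$ is a
multiple of $\ell$, so
$$\varepsilon=(-1)^{\bar u\bar v}q^{\la\wt u,\wt v\ra}=\pm1 .$$
A weight of the form $\ell\delta_j+\delta_l$ determines $j$ and $l$, because
$\ell\ge2$. Inspecting the basis of $\bar H$ then shows two things. First, the
weight space of $\bar H$ of weight $\wt u+\wt v$ is a line. Second, the
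braiding of $\bar H$ preserves the span of $u\otimes v$ and $v\otimes u$. It
is triangular by \eqref{E:R}. After exchanging $u$ and $v$ if necessary, it
acts by
$$u\otimes v\mapsto\varepsilon\,v\otimes u,\qquad
v\otimes u\mapsto\varepsilon\,u\otimes v+z\,v\otimes u$$
for some $z\in\CC$. Since $u$ and $v$ are primitive, the reduced coproducts of
$uv$ and $vu$ are
$$u\otimes v+\varepsilon\,v\otimes u\qquad\text{and}\qquad
\varepsilon\,u\otimes v+(1+z)\,v\otimes u .$$
These must be proportional. Hence $vu=\varepsilon\,uv$ and $z=0$. This gives
the hypotheses of Lemma \ref{L:prod} for generators, and they extend to
products by multiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:period}]
Lemmas \ref{L:reduce}, \ref{L:barH} and \ref{L:prod} give
$$Z_{H_{m+\ell|n}}(\beta;t_1,\dots,t_k)=Z_{H_{m|n}}(\beta;t_1,\dots,t_k)\,
Z_\Lambda(\beta;t_1^\ell,\dots,t_k^\ell)^n .$$
Multiply by $x_\beta^{mn}(x_\beta^\ell)^n$, and apply \eqref{E:conway} in the
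variables $q_i^\ell$. This is the formula of the theorem. Its case $m=0$, with
all $q_i=\tau$, is \eqref{E:DIL} for $LG^{\ell,n}$, because
$\Delta_L(\tau^2)=(\tau-\tau^{-1})\nabla_L(\tau,\dots,\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:ADO}}
We use the description of the invariants of \cite{ADO} by unrolled quantum
$\sll(2)$ at $\zeta=e^{\pi\sqrt{-1}/\ell}$; see \cite{Mu08,GPT}. In this
algebra $F^\ell=0$ and $\Delta(F)=F\otimes1+K^{-1}\otimes F$, and the pivotal
element is $K^{1-\ell}$. The braiding has the form \eqref{E:R}, with the
factor $\zeta^{ww'/2}$ on weights $w,w'$. For generic $w$, the
$\ell$-dimensional module of highest weight $w$ is simple, with twist
$\zeta^{w(w/2+1-\ell)}$. If $T$ is obtained by opening the first component of
$L$, we set
\begin{equation}\label{E:ADOdef}
 \ADO_\ell(L;w_1,\dots,w_k)=
 \frac{\zeta^{-\sum_{i,j}l_{ij}w_i(w_j/2+1-\ell)}\,\la T\ra}
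 {\prod_{j=0}^{\ell-2}(\zeta^{w_1-j}-\zeta^{j-w_1})} .
\end{equation}
The normalizations in the literature differ from this one by a constant and by
a factor depending on the linking matrix.

Put $q=\zeta^{-1}$ and $q_i=\zeta^{w_i}$. The modules are free of rank one
over the braided Hopf algebra $A=\CC[F]/(F^\ell)$. In $A$, the braiding of
$F\otimes F$ is multiplication by $q^{-2}$, and $\kappa F=q^2F$. The proof of
Proposition \ref{P:braid} applies with $A$ in place of $H$ and the Cartan
subalgebra in place of $U_0$. Here $\omega$ is the fundamental weight, and
$\kappa$ acts on the line $I_i$ by $q_i^{-(\ell-1)}$. So the numerator of
\eqref{E:ADOdef} is
$$x_\beta^{\ell-1}Z_A(\beta;q_1^{-2},\dots,q_k^{-2}).$$
By \eqref{E:d} and the Appendix, the denominator is the specialization of
$\qd(a_1\omega)^{-1}$ for $\sll(\ell-1|1)$. It remains to prove that $Z_H=Z_A$
for $H=H_{\ell-1|1}$.

By \eqref{E:cXX}, the braiding of $Y=H_1$ satisfies
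$(\br^0+1)(\br^0-q^{-2})=0$. So the Hecke algebra $\Hk_d$, with generators
$\sigma_1,\dots,\sigma_{d-1}$ and this quadratic relation, acts on
$Y^{\otimes d}$. Let $\chi$ be its character $\sigma_i\mapsto q^{-2}$.

\begin{lem}\label{L:markov}
For $g\in\Hk_d$, we have $\tr(\kappa g\,|\,Y^{\otimes d})=q^{2d}\chi(g)$.
\end{lem}

\begin{proof}
By \eqref{E:kappa}, $\tr(\kappa|Y)=-\sum_{j=0}^{\ell-2}q^{-2j}=q^2$. The right
partial trace of $(1\otimes\kappa)\br^0$ is $\Id_Y$. Indeed, before $q$ is
specialized it is a scalar, since $Y$ is simple, and it is $1$ on the highest
weight vector.

So both sides of the lemma are traces on $\Hk_d$ with the following
properties. For $g\in\Hk_d$, the value on $g\in\Hk_{d+1}$ is $q^2$ times the
value on $g$. The value on $g\sigma_d$ equals the value on $g$. Since
$\Hk_{d+1}=\Hk_d+\Hk_d\sigma_d\Hk_d$, the two sides agree by induction, as in
the uniqueness of the Ocneanu trace \cite{Jo}.
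\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ADO}]
We have $H_p=0$ for $p\ge\ell$. For $p<\ell$, the $q$-factorial of $p$ is not
zero. So $\Hk_p$ contains an idempotent $e_p$ with
$\sigma_ie_p=e_p\sigma_i=q^{-2}e_p$ and $\chi(e_p)=1$. By \eqref{E:rel} and
Lemma \ref{L:PBW}, the kernel of the product $\pi:Y^{\otimes p}\to H_p$ is the
sum of the images of the $\sigma_i-q^{-2}$. Hence $\pi$ has a section $\iota$
with $\iota\pi=e_p$. We use the same letters for tensor products of these
maps.

Say that a map between two tensor products of the $H_p$, of total degree $d$,
\emph{has value} $z$ if it equals $\pi g\iota$ for some $g\in\Hk_d$ with
$\chi(g)=z$. Values add under sums. They multiply under compositions and
tensor products, because $\chi(e_p)=1$. For the structure maps we find:
\begin{itemize}
\item The product $H_p\otimes H_{p'}\to H_{p+p'}$ has value $1$ if
$p+p'<\ell$. Otherwise its target is zero.
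\item The braiding of $H_p\otimes H_{p'}$ has value $q^{-2pp'}$, and its
inverse has value $q^{2pp'}$.
\item The component $H_{p+p'}\to H_p\otimes H_{p'}$ of the coproduct is
induced by the sum of the shuffle braids. Its value is the Gaussian binomial
coefficient $\binom{p+p'}{p}$ in the variable $q^{-2}$.
\end{itemize}
These are the structure constants of $A$ in the basis $F^p$.

By \eqref{E:B}, each block of the operator assigned to $\beta$ for $H$
therefore has as a value the corresponding matrix entry for $A$. Consider the
diagonal block $H_0\otimes H_{p_2}\otimes\dots\otimes H_{p_b}$, of total
degree $d$ and with value $z$. By Lemma \ref{L:markov}, it contributes
$q^{2d}z$ to $Z_H$. This is also the contribution of the vector
$1\otimes F^{p_2}\otimes\dots\otimes F^{p_b}$ to $Z_A$, because $\kappa
F=q^2F$. Summing over $p_2,\dots,p_b$ gives $Z_H=Z_A$.
\end{proof}

\section*{Appendix}

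\subsection*{The $\gl(m|n)$ and $\sll(m|n)$ cases}
The weights $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ are
orthogonal, with $\la\epsilon_i,\epsilon_i\ra=1$ and
$\la\delta_j,\delta_j\ra=-1$. For $\sll(m|n)$ one projects orthogonally to the
supertrace. The odd positive roots are the $\epsilon_i-\delta_j$, and
$$\alpha_s=\epsilon_m-\delta_1,\qquad\omega=\sum_i\epsilon_i,\qquad
\la\rho,\epsilon_i-\delta_j\ra=m+1-i-j .$$
Thus $\qd(a\omega)^{-1}=\prod_{i,j}\{a+m+1-i-j\}$.

The odd $U_0$-module $Y$ is $X\otimes X'$. Here $X$ is the dual vector module
of $U_q(\gl(m))$, with standard basis $x_i$ of weight $-\epsilon_i$. The
module $X'$ is the vector module of $U_{q^{-1}}(\gl(n))$, with standard basis
$y_j$ of weight $\delta_j$. Put $\xi_{ij}=x_i\otimes y_j$. Then
\begin{equation}\label{E:kappa}
 \kappa\,\xi_{ij}=-q^{-2(m+1-i-j)}\xi_{ij}.
\end{equation}
The braiding of $Y$ is $-\br_X\otimes\br_{X'}$, where for $i<k$ and $j<l$,
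\begin{equation}\label{E:cXX}
\begin{aligned}
 \br_X(x_i\otimes x_i)&=q\,x_i\otimes x_i,&
 \br_{X'}(y_j\otimes y_j)&=q^{-1}y_j\otimes y_j,\\
 \br_X(x_k\otimes x_i)&=x_i\otimes x_k,&
 \br_{X'}(y_j\otimes y_l)&=y_l\otimes y_j,\\
 \br_X(x_i\otimes x_k)&=x_k\otimes x_i+\{1\}x_i\otimes x_k,\quad&
 \br_{X'}(y_l\otimes y_j)&=y_j\otimes y_l-\{1\}y_l\otimes y_j .
\end{aligned}
\end{equation}
Over $\KK$, the module $Y\otimes Y$ is multiplicity free. So the character of
$H_2$ determines the kernel of $Y\otimes Y\to H_2$. It is
$$(S^2X\otimes S^2X')\oplus(\Lambda^2X\otimes\Lambda^2X'),$$
which is the image of $\br_X\otimes1+1\otimes\br_{X'}$. This gives, for $i<k$
and $j<l$,
\begin{equation}\label{E:rel}
\begin{gathered}
 \xi_{ij}^2=0,\qquad\xi_{il}\xi_{ij}=-q\,\xi_{ij}\xi_{il},\qquad
 \xi_{kj}\xi_{ij}=-q\,\xi_{ij}\xi_{kj},\\
 \xi_{kl}\xi_{ij}=-\xi_{ij}\xi_{kl},\qquad
 \xi_{il}\xi_{kj}+\xi_{kj}\xi_{il}=-(q-q^{-1})\,\xi_{ij}\xi_{kl}.
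\end{gathered}
\end{equation}

\subsection*{The $\osp$ case}
The weights $\epsilon,\delta_1,\dots,\delta_n$ are orthogonal, with
$\la\epsilon,\epsilon\ra=1$ and $\la\delta_j,\delta_j\ra=-1$. The odd positive
roots are the $\epsilon\pm\delta_j$. We have $\alpha_s=\epsilon-\delta_1$,
$\omega=\epsilon$ and $\rho_1=n\epsilon$. For both $\osp$ and $\sll(m|n)$,
$m\ne n$, we have $\la\omega,\omega\ra\ne0$ and $\rho_1$ is a multiple of
$\omega$. This was used at the end of Section \ref{S:norm}.

\begin{thebibliography}{99}

\bibitem{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki - {\em Invariants of colored
links.} J. Knot Theory Ramifications \textbf{1} (1992), 161--184.

\bibitem{DIL} D. De Wit, A. Ishii, J. Links - {\em Infinitely many
two-variable generalisations of the Alexander--Conway polynomial.} Algebr.
Geom. Topol. \textbf{5} (2005), 405--418.

\bibitem{GHKKST} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli, J. Song,
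G. Tahar - {\em Skein theory for the Links--Gould polynomial.} Preprint
(2025).

\bibitem{GHKKW} S. Garoufalidis, M. Harper, R. Kashaev, B.-M. Kohli,
E. Wagner - {\em On the colored Links--Gould polynomial.} arXiv:2509.10911.

\bibitem{GK} S. Garoufalidis, R. Kashaev - {\em Multivariable knot polynomials
from braided Hopf algebras with automorphisms.} Publ. Res. Inst. Math. Sci.
(2026).

\bibitem{GL} S. Garoufalidis, D. L\'opez Neumann - {\em Genus bounds for knot
polynomials of Lie superalgebras.} arXiv:2607.11735.

\bibitem{GY} S. Garoufalidis, T. Yu - {\em Skein theory for
$\sll_{2|1}$-webs.} arXiv:2611.38805.

\bibitem{GP} N. Geer, B. Patureau-Mirand - {\em Multivariable link invariants
arising from Lie superalgebras of type I.} arXiv:math/0609034.

\bibitem{GP3} N. Geer, B. Patureau-Mirand - {\em On the colored HOMFLY-PT,
multivariable and Kashaev link invariants.} arXiv:0711.4226.

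\bibitem{GPT} N. Geer, B. Patureau-Mirand, V. Turaev - {\em Modified quantum
dimensions and re-normalized link invariants.} Compos. Math. \textbf{145}
(2009), 196--212.

\bibitem{Jo} V.F.R. Jones - {\em Hecke algebra representations of braid groups
and link polynomials.} Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Kac} V.G. Kac - {\em Representations of classical Lie superalgebras.}
Lecture Notes in Math. \textbf{676}, Springer (1978), 597--626.

\bibitem{KTol} S.M. Khoroshkin, V.N. Tolstoy - {\em Universal $R$-matrix for
quantized (super)algebras.} Comm. Math. Phys. \textbf{141} (1991), 599--617.

\bibitem{KP} B.-M. Kohli, B. Patureau-Mirand - {\em Other quantum relatives of
the Alexander polynomial through the Links--Gould invariants.}
arXiv:1606.02538.

\bibitem{KT} B.-M. Kohli, G. Tahar - {\em A lower bound for the genus of a
knot using the Links--Gould invariant.} Quantum Topol., to appear.

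\bibitem{KM} Ya. Kononov, A. Morozov - {\em What a knot sees at a root of
unity.} arXiv:2610.08242.

\bibitem{LV} D. L\'opez Neumann, R. van der Veen - {\em Genus bounds from
unrolled quantum groups.} Preprint (2023).

\bibitem{McM} C. McMullen - {\em The Alexander polynomial of a 3-manifold and
the Thurston norm on cohomology.} Ann. Sci. \'Ecole Norm. Sup. \textbf{35}
(2002), 153--171.

\bibitem{Mu93} J. Murakami - {\em A state model for the multivariable
Alexander polynomial.} Pacific J. Math. \textbf{157} (1993), 109--135.

\bibitem{Mu08} J. Murakami - {\em Colored Alexander invariants and
cone-manifolds.} Osaka J. Math. \textbf{45} (2008), 541--564.

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o - {\em Link Floer homology and the
Thurston norm.} J. Amer. Math. Soc. \textbf{21} (2008), 671--709.

\bibitem{Ra} D. Radford - {\em The structure of Hopf algebras with a
projection.} J. Algebra \textbf{92} (1985), 322--347.

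\bibitem{Ta} N. Takenov - {\em On a relation between ADO and Links--Gould
invariants.} Ph.D. thesis, Louisiana State University (2022).

\bibitem{Th} W. Thurston - {\em A norm for the homology of 3-manifolds.} Mem.
Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

\bibitem{Vi} O. Viro - {\em Quantum relatives of the Alexander polynomial.}
St. Petersburg Math. J. \textbf{18} (2007), 391--457.

\bibitem{Yam} H. Yamane - {\em Quantized enveloping algebras associated with
simple Lie superalgebras and their universal $R$-matrices.} Publ. Res. Inst.
Math. Sci. \textbf{30} (1994), 15--87.

\bibitem{ZA} R.B. Zhang - {\em Finite-dimensional irreducible representations
of the quantum supergroup $U_q({\rm gl}(m/n))$.} J. Math. Phys. \textbf{34}
(1993), 1236--1254.

\bibitem{ZC} R.B. Zhang - {\em Finite-dimensional representations of
$U_q(C(n+1))$ at arbitrary $q$.} J. Phys. A \textbf{26} (1993), 7041--7059.

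\end{thebibliography}
\end{document}
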